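# Planar Algebra of First Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that first order logic can be written and reasoned about in the plane, with no wire crossing another. In the calculus of neo-Peircean relations, the crossing is definable from the other constants, uniformly over all sets. The crossing-free calculus has a finite complete axiomatisation: a linear bicategory, a special Frobenius monoid and four inequalities. Symmetry and the cartesian structure are consequences of these axioms. Without one of the four inequalities, a valid inclusion of Tarski's calculus becomes unprovable, even if all valid planar existential-conjunctive laws are added. The planar existential-conjunctive fragment itself has no finite axiomatisation.

## 1 Introduction

An algebra of first order logic (FOL) needs some way of moving one variable past another. Quine's predicate functor logic has inversion functors for this purpose [15]. Peirce's existential graphs are drawn on a sheet, and he introduced *bridges* and *selectives* to deal with lines of identity that must cross [17]. The calculus of binary relations (CR) [18] needs no crossings. However, it is weaker than FOL and is not finitely axiomatisable [14], even after adding finitely many first order definable operations [1].

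Bonchi, Di Giorgio, Haydon and Sobociński [2] overcame both limitations with the calculus of neo-Peircean relations (NPR), which is as expressive as FOL and has a complete axiomatisation. Crossings are built into it twice. They are constants of the syntax, and the law for copying a diagram cannot be stated without them once the diagram has several inputs or outputs.

This leaves the question of whether logic needs to leave the sheet at all. We show that it does not.

1. One crossing-free term denotes the crossing on every set. Hence every formula has a planar diagram (Theorem 3.1).
2. A finite list of crossing-free axiom schemata is complete. Hence every entailment has a planar proof (Theorem 3.3).
3. Every model of these axioms carries a unique symmetry making it a first order bicategory (Theorem 6.1).
4. The one unfamiliar axiom is needed already for CR, and no existential-conjunctive laws can replace it (Theorem 6.3).
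5. For the existential-conjunctive fragment alone, the analogue of (2) is false (Theorem 7.1).

*Planar bicategories.* In the plane one cannot even write down the intersection of two ternary relations in the usual way: the two boxes, the surrounding context and the three shared wires form $K_{3,3}$. We therefore start from monoidal categories with a linear negation and a Frobenius monoid on one wire. We assume no braiding, no commutativity and no lattice structure on homsets.

*Completeness.* We embed such a category into one that has joins. There, a case distinction on whether two neighbouring wires are equal constructs a symmetry and proves its naturality. The laws of first order bicategories follow, and the completeness theorem of [2] applies.

*A taste of planar logic.* The inclusion $\{x,y\}\subseteq\{x',y'\}$ is planar, because its two sides communicate through a single wire:
$$\forall z.\ (x\neq z\wedge y\neq z)\vee(z=x'\vee z=y').$$
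Draw $x\ne x'$ above this diagram and $y\neq y'$ below it. The result says that $x=y'$, $y=x'$ and $x\ne y$, so two distinct values have changed places without a crossing. The key axiom states that every pair $(x,y)$ is included in some pair that begins with $y$.

*Synopsis.* We recall NPR in §2. The planar calculus and the main theorems are in §3. Planar bicategories are introduced in §4, and their symmetry is constructed in §5. Completeness and its consequences for CR are in §6, and the white fragment is treated in §7. Proofs omitted from the main text are in the appendices.

## 2 Neo-Peircean Relations

*Syntax and semantics.* Terms have types $n\to m$. Over a set $X$, possibly empty, they denote subsets of $X^n\times X^m$. The *white* constants are:

- the identities $\mathrm{id}_0$ and $1=\mathrm{id}_1$;
- the diagonal $\Delta\colon1\to2$ and the total relation $\epsilon\colon1\to0$;
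- their converses $\nabla$ and $\eta$;
- the symmetry $\sigma\colon 2\to2$;
- the symbols $R$ of a signature.

Each has a *black* version, marked ${}^\bullet$, which denotes its complement. The exception is $R^\bullet$, which denotes the complement of the converse of $R$. There are two compositions and two products:
$$\begin{aligned}(c;d)(x,z)&\iff\exists y.\,c(x,y)\wedge d(y,z), &(c\otimes d)(xu,yv)&\iff c(x,y)\wedge d(u,v),\\ (c\bullet d)(x,z)&\iff\forall y.\,c(x,y)\vee d(y,z), &(c\boxtimes d)(xu,yv)&\iff c(x,y)\vee d(u,v).\end{aligned}$$
A term is *white* if it uses only white constants, $;$ and $\otimes$.

The term $c^\perp$ is obtained from $c$ by swapping the colours and reflecting left to right. For example, $\Delta^\perp=\nabla^\bullet$, $R^\perp=R^\bullet$, $(c;d)^\perp=d^\perp\bullet c^\perp$ and $(c\otimes d)^\perp=c^\perp\boxtimes d^\perp$. It denotes the complement of the converse of $c$.

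*First order bicategories.* The axioms of NPR are those of *fo-bicategories* [2]. These are closed symmetric monoidal linear bicategories such that:

- the white structure is a cartesian bicategory [5], and so is the black structure with its order reversed;
- the black (co)monoids are the linear adjoints of the white ones;
- at every object, the following *linear Frobenius laws* and their $\perp$-duals hold:

$$(\Delta^\bullet\otimes\mathrm{id});(\mathrm{id}\otimes\nabla)=(\mathrm{id}\otimes\Delta);(\nabla^\bullet\otimes\mathrm{id}),\qquad(\Delta\otimes\mathrm{id});(\mathrm{id}\otimes\nabla^\bullet)=(\mathrm{id}\otimes\Delta^\bullet);(\nabla\otimes\mathrm{id}).\tag{LF}$$

**Theorem 2.1** ([2, §§7–8]). *Let $\mathbb T$ be a set of inequalities between NPR terms. If $c\subseteq d$ in every relational model of $\mathbb T$, including the empty ones, then $c\le d$ in every model of $\mathbb T$ in an fo-bicategory.*

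*Canonical structures.* A white term has a *canonical structure*, with one element for each connected component of its wiring and one tuple for each occurrence of a symbol. The term holds of given values exactly when this structure has a homomorphism into the interpretation sending the ports to those values. Consequently, a white inclusion $l\subseteq r$ is valid exactly when the structure of $r$ maps to that of $l$, preserving ports [6, 4].

## 3 Planar Relations

*Syntax.* A term is **planar** if it contains neither $\sigma$ nor $\sigma^\bullet$. We write $\mathrm{id}_n,\epsilon_n,\eta_n$ for tensor powers. For $r,s\colon1\to1$, we use the following planar abbreviations:
$$\top=\epsilon_n;\eta_m,\qquad \bot=\top^\perp,\qquad {\neq}=1^\perp,\qquad r\sqcap s=\Delta;(r\otimes s);\nabla,$$
$$\pi_1=1\otimes\epsilon,\quad\pi_2=\epsilon\otimes1,\quad\iota_1=1\otimes\eta,\quad\iota_2=\eta\otimes1,\quad\mathrm{cup}=\eta;\Delta,\quad\mathrm{cap}=\nabla;\epsilon,$$
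$$N=({\neq}\otimes{\neq});\nabla,\qquad I=N\bullet N^\perp .$$
Thus $N$ denotes $z\notin\{x,y\}$, and $I\colon2\to2$ denotes $\{x,y\}\subseteq\{x',y'\}$.

**Theorem 3.1.** *There is a planar term $\chi\colon2\to2$, without relation symbols, that denotes the symmetry on every set.*

*Proof.* For $r,s\in\{1,\neq\}$, define $H_{r,s}\colon3\to1$ and $K_{r,s}\colon 3\to3$ by
$$H_{r,s}=(1^\bullet\boxtimes\Delta^\bullet\boxtimes1^\bullet)\bullet\big(((r\otimes1);\nabla)\boxtimes((1\otimes s);\nabla)\big)\bullet\nabla^\bullet,$$
$$K_{r,s}=(\Delta\otimes1\otimes\Delta);(1\otimes H_{r,s}\otimes1).$$
The term $H_{r,s}$ relates $(p,x,y)$ to $z$ exactly when $(r(p,x)\wedge x=z)\vee(x=z\wedge s(x,y))$. So $K_{r,s}$ is the identity on the triples satisfying $r(p,x)\vee s(x,y)$. Therefore $E=K_{1,\neq};K_{\neq,1}$ is the identity on the triples satisfying $p=x\leftrightarrow x=y$. Put
$$\chi=(\eta\otimes\mathrm{id}_2\otimes\eta);(E\otimes1);(1\otimes E);(1\otimes I\otimes1);(\nabla\otimes\nabla).$$
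It relates $(x,y)$ to $(x',y')$ exactly when
$$\{x,y\}\subseteq\{x',y'\},\qquad x=x'\leftrightarrow x=y,\qquad y=y'\leftrightarrow x=y.$$
If $x=y$, this says that all four values are equal. If $x\ne y$, it says that $x=y'$ and $y=x'$. ∎

Replacing $\sigma$ by $\chi$ and $\sigma^\bullet$ by $\chi^\perp$ makes any NPR term planar, at the cost of a constant factor in size. By the encoding of FOL in [2], planar terms therefore express all of FOL with equality. Likewise, every bridge in an existential graph can be replaced by the graph of $\chi$.

**Remark 3.2.** The theorem depends on having a single sort. Take two sorts with at least two elements each. In a planar term of type $X\otimes Y\to Y\otimes X$, the two $X$-ports and the two $Y$-ports cannot both be joined by wires. A term without relation symbols is invariant under permuting the values on one component of its wiring. So no such term denotes the swap.

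*Axioms.* The planar calculus has the following axioms, where the letters range over planar terms of suitable types.

**(Mon)** Both $(;,\otimes,\mathrm{id})$ and $(\bullet,\boxtimes,\mathrm{id}^\bullet)$ satisfy the laws of strict monoidal categories.

**(Lin)** For each constant $g$, we have $\mathrm{id}\le g\bullet g^\perp$ and $g^\perp;g\le\mathrm{id}^\bullet$. Moreover,
$$\begin{aligned}a;(b\bullet c)&\le(a;b)\bullet c,&(a\bullet b);c&\le a\bullet(b;c),\\ (a\bullet b)\otimes(c\bullet d)&\le(a\otimes c)\bullet(b\boxtimes d),&(a\boxtimes c);(b\otimes d)&\le(a;b)\boxtimes(c;d),\\ (a\bullet b)\otimes(c\bullet d)&\le(a\boxtimes c)\bullet(b\otimes d),&(a\otimes c);(b\boxtimes d)&\le(a;b)\boxtimes(c;d).\end{aligned}$$

**(Frob)** $(\Delta,\epsilon)$ is a comonoid, $(\nabla,\eta)$ is a monoid, $\Delta;\nabla=1$, and
$$(\Delta\otimes1);(1\otimes\nabla)=\nabla;\Delta=(1\otimes\Delta);(\nabla\otimes1).$$

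Finally, there are four inequalities:
$$\textbf{(Top)}\ \ c\le\top\qquad\textbf{(Rect)}\ \ c\le c;\top;c\qquad\textbf{(Irr)}\ \ 1\sqcap{\neq}\le\bot\qquad\textbf{(Ex)}\ \ \pi_2\le I;\pi_1$$

The first three groups come from [2], with symmetry and commutativity removed. (Rect) puts a relation inside the product of its domain and its range. The *exchange law* (Ex) says that for all $x,y$ there is $y'$ with $\{x,y\}\subseteq\{y,y'\}$.

Derivations use reflexivity, transitivity and monotonicity of the four operations, and contain only planar terms. Our main result is the following.

**Theorem 3.3.** *Let $\mathbb T$ be a set of inequalities between planar terms, and let $c,d$ be planar. Then $c\le d$ is derivable from $\mathbb T$ in the planar calculus if and only if $c\subseteq d$ in every relational model of $\mathbb T$.*

## 4 Planar Bicategories

**Definition 4.1.** A *white category* is a poset enriched strict monoidal category whose objects are the natural numbers under addition, with arrows $\Delta,\epsilon,\nabla,\eta$ satisfying (Frob), (Top) and (Rect).

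A *planar bicategory* is a white category with an order-reversing involution $(\cdot)^\perp\colon\mathbf C[n,m]\to\mathbf C[m,n]$ that satisfies (Irr) and
$$c\le d\iff c;d^\perp\le\mathrm{id}_n^\perp.\tag{1}$$
Its black structure is defined by duality: $c\bullet d=(d^\perp;c^\perp)^\perp$, $c\boxtimes d=(c^\perp\otimes d^\perp)^\perp$, $\Delta^\bullet=\nabla^\perp$, and so on. It is *complete* if its homsets are complete lattices and $;$ and $\otimes$ preserve joins in each argument.

The exchange law is not part of this definition.

**Proposition 4.2.** *Every planar bicategory satisfies (Mon), (Lin), the law $\mathrm{id}_n^\bullet\otimes\mathrm{id}_m^\bullet\le\mathrm{id}^\bullet_{n+m}$ and its dual. Planar terms modulo interderivability from $\mathbb T$ form a planar bicategory.*

**Lemma 4.3.** *In a white category, $\sqcap$ is the meet of arrows $1\to1$.*

*Completions.* We use one construction both for completeness and for a countermodel. It adapts the phase semantics of Girard and Yetter [8, 19].

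A *pole* on a white category $\mathbf W$ is a family of down-sets $Z_n\subseteq\mathbf W[n,n]$ such that:

- **(P1)** $u;v\in Z$ if and only if $v;u\in Z$.
- **(P2)** For each $v\colon k+m+l\to k+n+l$ there is $v'\colon m\to n$ such that, for all $u\colon n\to m$, we have $(\mathrm{id}_k\otimes u\otimes\mathrm{id}_l);v\in Z$ if and only if $u;v'\in Z$.

For $U\subseteq\mathbf W[n,m]$, put $U^\perp=\{v\mid u;v\in Z\text{ for all }u\in U\}$. Call $U$ *closed* if $U=U^{\perp\perp}$. Let $\widehat{\mathbf W}$ have the closed sets as arrows, ordered by inclusion. Its composition and product are the closures of the elementwise ones. Put $j(u)=\{u\}^{\perp\perp}$.

**Lemma 4.4.** *Provided it satisfies (Irr), $\widehat{\mathbf W}$ is a complete planar bicategory. The map $j$ is monotone and preserves the white structure. The value of a white planar term on closed sets is the closure of its values on their elements, chosen independently for each occurrence of a symbol.*

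**Proposition 4.5.** *Every planar bicategory $\mathbf C$ has a structure-preserving order embedding $j$ into a complete planar bicategory $\widehat{\mathbf C}$.*

## 5 Symmetry from the Plane

Throughout this section we work in a complete planar bicategory. Reversing the order of $\otimes$ gives another one, since $\sqcap$ is commutative by Lemma 4.3. So every statement has a *reflected* version.

For $r\colon1\to1$, we can attach $r$ above or below an arrow $c$:
$$r\uparrow c=(\Delta\otimes\mathrm{id});(r\otimes c);(\nabla\otimes\mathrm{id}),\qquad c\downarrow r=(\mathrm{id}\otimes\Delta);(c\otimes r);(\mathrm{id}\otimes\nabla).$$
These operations preserve joins. The monoidal and unit laws give
$$\top\uparrow c=c,\qquad r\uparrow c\le c,\qquad r\uparrow(s\otimes d)=(r\sqcap s)\otimes d\quad(s\colon1\to1).$$
Also, $r\uparrow(-)$ commutes with composition, on either side, with arrows of the form $1\otimes d$.

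By Lemma 4.3 and (Irr), the meet of $1$ and $\neq$ is $\bot$. Applying $\perp$ shows that their join is $\top$. This gives the *case distinction*
$$c=(1\uparrow c)\vee({\neq}\uparrow c).\tag{2}$$

The next lemma says that an arrow which does not alter its first wire is determined by its other outputs.

**Lemma 5.1.** *If $f\colon1+n\to1+m$ satisfies $f;(1\otimes\epsilon_m)\le1\otimes\epsilon_n$, then*
$$f=(\Delta\otimes\mathrm{id}_n);\big(1\otimes(f;(\epsilon\otimes\mathrm{id}_m))\big).$$

*Proof.* We have $f\le f;(1\otimes\top)\le1\otimes\top$, so ${\neq}\uparrow f\le({\neq}\sqcap1)\otimes\top=\bot$. By (2), $f=1\uparrow f$. Substitute $\nabla=(\Delta\otimes1);(1\otimes\mathrm{cap})$ and use coassociativity to obtain
$$f=(\Delta\otimes\mathrm{id}_n);(1\otimes v),\qquad\text{where } v=(\Delta\otimes\mathrm{id}_n);(1\otimes f);(\mathrm{cap}\otimes\mathrm{id}_m).$$
Composing the first equation with $\epsilon\otimes\mathrm{id}_m$ gives $f;(\epsilon\otimes\mathrm{id}_m)=v$. ∎

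**Definition 5.2.** A *bridge* is an arrow $\xi\colon2\to2$ with $\xi;\pi_1=\pi_2$ and $\xi;\pi_2=\pi_1$.

**Proposition 5.3.** *If (Ex) holds, there is a bridge.*

*Proof.* By (Top), $\mathrm{id}_2\le\pi_k;\iota_k$ and $\iota_k;\pi_k\le1$. Together with (1), these give
$$x\le\iota_k^\perp\iff\iota_k;x\le{\neq}\iff x\le\pi_k;{\neq}.$$
Thus $\iota_1^\perp={\neq}\otimes\epsilon$ and $\iota_2^\perp=\epsilon\otimes{\neq}$.

The arrow $N$ lies below both, by (Top). Conversely, suppose that $x$ lies below both. Then $1\uparrow x\le(1\sqcap{\neq})\otimes\epsilon=\bot$, so
$$x={\neq}\uparrow x\le{\neq}\uparrow(\epsilon\otimes{\neq})=N.$$
Hence $N$ is their meet, and $N^\perp=\iota_1\vee\iota_2$. Since $N^\perp;I\le N^\perp$ by (Lin), it follows that $\iota_k;I\le\iota_1\vee\iota_2$.

Now ${\neq}\uparrow\iota_1=\bot$, and so $\iota_1;({\neq}\uparrow I)={\neq}\uparrow(\iota_1;I)\le\iota_2$. This and its reflection yield
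$${\neq}\uparrow I\le\pi_1;\iota_2,\qquad I\downarrow{\neq}\le\pi_2;\iota_1.\tag{3}$$

Put $Q=({\neq}\uparrow I)\downarrow{\neq}$ and $\xi=Q\vee(\nabla;\Delta)$. By (3), and because $\nabla\le\pi_1$ and $\nabla\le\pi_2$,
$$\xi;\pi_2\le\pi_1,\qquad\xi;\pi_1\le\pi_2.\tag{4}$$

Next we show that $\xi$ is total. Since $1\uparrow\pi_2=\nabla$, the case distinction and (Ex) give
$$\pi_2\le\nabla\vee\big(({\neq}\uparrow I);\pi_1\big).$$
The reflected case distinction and (3) give
$${\neq}\uparrow I\le Q\vee\big((\pi_1;\iota_2)\downarrow1\big)=Q\vee(\eta\otimes\nabla).$$
Discarding all outputs and using $\eta;\epsilon\le\mathrm{id}_0$, we get $\epsilon_2\le\mathrm{cap}\vee(Q;\epsilon_2)=\xi;\epsilon_2$. By (Top), $\xi;\epsilon_2=\epsilon_2$.

By (4), Lemma 5.1 applies to $\xi;\pi_2$. It gives $\xi;\pi_2=(\Delta\otimes1);(1\otimes\epsilon_2)=\pi_1$. The reflected lemma gives $\xi;\pi_1=\pi_2$. ∎

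**Proposition 5.4.** *Every bridge $\xi$ extends to a symmetry of the white monoidal structure, for which the Frobenius monoid is commutative and cocommutative.*

*Proof.* Define $\xi_n\colon n+1\to1+n$ and $\zeta_n\colon1+n\to n+1$ by
$$\xi_0=\zeta_0=1,\qquad\xi_{n+1}=(\mathrm{id}_n\otimes\xi);(\xi_n\otimes1),\qquad\zeta_{n+1}=(\xi\otimes\mathrm{id}_n);(1\otimes\zeta_n).$$
Induction on $n$ gives
$$\begin{aligned}\xi_n;(1\otimes\epsilon_n)&=\epsilon_n\otimes1,&\xi_n;(\epsilon\otimes\mathrm{id}_n)&=\mathrm{id}_n\otimes\epsilon,\\ \zeta_n;(\epsilon_n\otimes1)&=1\otimes\epsilon_n,&\zeta_n;(\mathrm{id}_n\otimes\epsilon)&=\epsilon\otimes\mathrm{id}_n.\end{aligned}$$
For any $c\colon n\to m$, let $f=\zeta_n;(c\otimes1);\xi_m$. These equations and $c;\epsilon_m\le\epsilon_n$ give $f;(1\otimes\epsilon_m)\le1\otimes\epsilon_n$ and $f;(\epsilon\otimes\mathrm{id}_m)=\epsilon\otimes c$. By Lemma 5.1, $f=1\otimes c$.

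Taking $c=\mathrm{id}_n$, and reflecting, shows that $\xi_n$ and $\zeta_n$ are inverse. In particular $\xi;\xi=\mathrm{id}_2$, and
$$(c\otimes1);\xi_m=\xi_n;(1\otimes c).\tag{5}$$
For $c=\xi$, equation (5) is the braid relation. So the Coxeter relations hold, and each permutation of wires determines an arrow.

Take the block transpositions as the symmetry. Their coherence laws are identities between permutations. Naturality in one argument follows by iterating (5), and in the other by taking inverses.

Finally, Lemma 5.1 applied to $\Delta;\xi$ gives $\Delta;\xi=\Delta$. In a symmetric monoidal category, a cocommutative Frobenius monoid is commutative. ∎

**Proposition 5.5.** *With this symmetry, a complete planar bicategory that has a bridge is an fo-bicategory.*

## 6 Completeness in the Plane

*Proof of Theorem 3.3.* All the axioms hold for relations, which gives soundness.

For completeness, let $\mathbf C$ be the planar bicategory of terms modulo $\mathbb T$. Its completion $\widehat{\mathbf C}$ satisfies (Ex), because $j$ preserves the structure. By Propositions 5.3 and 5.5, $\widehat{\mathbf C}$ is an fo-bicategory.

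Interpret each symbol $R$ as $j[R]$. Then every planar term $a$ has value $j[a]$, so this is a model of $\mathbb T$. If $c\subseteq d$ in all relational models of $\mathbb T$, Theorem 2.1 gives $j[c]\le j[d]$. Since $j$ reflects the order, $c\le d$ is derivable. ∎

The same argument shows that having a symmetry is a property of a planar bicategory.

**Theorem 6.1.** *For a planar bicategory $\mathbf C$, the following are equivalent:*

1. *$\mathbf C$ satisfies (Ex).*
2. *$\mathbf C$ has a bridge.*
3. *$\mathbf C$ underlies an fo-bicategory.*

*In that case the symmetry is unique, and $\sigma=\chi$.*

*Proof.* Assume (3). Theorems 2.1 and 3.1 give (1), (2) and $\sigma=\chi$, and $\sigma$ determines the whole symmetry.

Assume (1) or (2). Then $\widehat{\mathbf C}$ has a bridge and is an fo-bicategory. Its symmetry is $j(\chi)$ by the previous paragraph, so all of its structure restricts to $\mathbf C$. ∎

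### 6.1 The Calculus of Binary Relations

The encoding of CR in [2] is planar. Intersection becomes $\sqcap$ and union becomes $(r^\perp\sqcap s^\perp)^\perp$. Converse becomes $r^\dagger=(\mathrm{cup}\otimes1);(1\otimes r\otimes1);(1\otimes\mathrm{cap})$, and complement becomes $\overline r=(r^\perp)^\dagger$.

**Corollary 6.2.** *An inclusion of CR is valid if and only if it is derivable in the planar calculus.*

Since the exchange law concerns a relation with four ports, one might expect CR not to need it. The following pigeonhole principle shows that it does. Take symbols $e,t,h,g_1,\dots,g_{13},s_1,\dots,s_{12}$ of type $1\to1$, and put
$$F_1=\bigcup_i\big(e\cap\overline{g_i;h}\big),\qquad F_2=(t;\top)\cap\overline{\textstyle\bigcup_ks_k},\qquad F_3=\bigcup_{i\ne i',\,k}(g_i^\dagger;g_{i'})\cap(h;h^\dagger)\cap(s_k^\dagger;s_k).$$
Consider the inclusion
$$e;\top;t\ \le\ \top;(F_1\cup F_2\cup F_3);\top.\tag{PH}$$

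It is valid. Suppose that $e(b,c)$ and $t(a,a')$ hold, and that $F_1$ and $F_2$ are empty. Choose $y_i$ with $g_i(b,y_i)$ and $h(y_i,c)$, and then choose $k_i$ with $s_{k_i}(a,y_i)$. Two of the thirteen numbers $k_i$ coincide, so $F_3$ is nonempty.

A *white law* is a valid inequality between white planar terms, over any signature. Its *instances* are obtained by substituting planar terms for its symbols.

**Theorem 6.3.** *The inclusion (PH) is not derivable without (Ex). This remains true after adding all instances of all white laws, and all planar instances of the axioms of NPR.*

In particular, deleting the crossings from NPR preserves its expressive power but destroys its completeness.

## 7 The White Fragment

With crossings, white terms are finitely axiomatised by the laws of cartesian bicategories [4]. In the plane, finite axiomatisability requires the second colour.

**Theorem 7.1.** *Let the signature contain two symbols of type $3\to0$. Let $\mathcal A$ be a set of white laws with a common bound on their numbers of symbol occurrences. Then some valid inclusion of white planar terms has no derivation from $\mathcal A$ through white planar terms.*

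This covers every finite set of schemata, including those whose metavariables have arbitrary types, such as (Top) and (Rect).

## 8 Concluding Remarks

The closest work is [2], whose completeness theorem we use. It builds on the diagrammatic treatment of existential graphs in [9]. Cartesian bicategories [5] and their Boolean extension [3] assume a symmetry. Allegories [7] assume intersections at every type, from which a symmetry can be written down at once using projections. Here both the symmetry and these intersections are derived.

Crossover gadgets for Boolean values are classical [13, 11]. They depend on a fixed finite set of values, whereas $\chi$ uses only equality and works on every set. The gap between planar and unrestricted diagrams also underlies the characterisation of quantum isomorphism in [12].

The proof of Theorem 6.3 follows the tradition of counting obstructions and network games for relation algebras [14, 10], with planarity in place of a bound on the number of nodes. The use of primes in Theorem 7.1 recalls the non-finite axiomatisability of regular expressions [16].

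Two questions remain open. We do not know whether (Rect), which duplicates a subdiagram, has a comparably simple replacement that copies only generators. Also, our completeness proof is semantic, and gives no bound on how much longer a planar proof must be than a proof with crossings.

## A Proofs of Section 4

*Proof of Proposition 4.2.* The black monoidal laws hold by duality. By (1),
$$x;y\le\mathrm{id}^\bullet\iff x\le y^\perp\iff y\le x^\perp\iff y;x\le\mathrm{id}^\bullet.\tag{6}$$
Consequently,
$$x\le a\bullet b\iff x;b^\perp\le a\iff a^\perp;x\le b.\tag{7}$$
These give $\mathrm{id}\le c\bullet c^\perp$ and $c^\perp;c\le\mathrm{id}^\bullet$ for every arrow $c$.

By (7), the first distributivity law amounts to $a;(b\bullet c);c^\perp\le a;b$. The first law for $\otimes$ amounts to $((a\bullet b);b^\perp)\otimes((c\bullet d);d^\perp)\le a\otimes c$. Both follow from (7). The second distributivity law and the second law for $\otimes$ use the other half of (7). The remaining two laws of (Lin) are their $\perp$-duals.

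Next, $\mathrm{id}_n^\bullet\otimes\mathrm{id}_m^\bullet\le(\mathrm{id}_n^\bullet\otimes\epsilon_m);(\mathrm{id}_n\otimes\eta_m)$ by (Top). The composite in the opposite order is $\mathrm{id}_n^\bullet\otimes(\eta_m;\epsilon_m)\le\mathrm{id}_n^\bullet$. So (6) gives the law for identities.

For terms, one derives $\mathrm{id}\le c\bullet c^\perp$ and $c^\perp;c\le\mathrm{id}^\bullet$ by induction, as in [2]. For instance,
$$\mathrm{id}\le a\bullet a^\perp\le(a;(b\bullet b^\perp))\bullet a^\perp\le(a;b)\bullet b^\perp\bullet a^\perp,$$
$$\mathrm{id}\le(a\bullet a^\perp)\otimes(b\bullet b^\perp)\le(a\otimes b)\bullet(a^\perp\boxtimes b^\perp).$$
Each other case likewise uses one law of (Lin), and none uses a symmetry.

If $c\le d$, then $c;d^\perp\le d;d^\perp\le\mathrm{id}^\bullet$. Conversely, if $c;d^\perp\le\mathrm{id}^\bullet$, then
$$c\le c;(d^\perp\bullet d)\le(c;d^\perp)\bullet d\le d.$$
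This proves (1). Finally, $c\le d$ implies $d^\perp;c\le\mathrm{id}^\bullet$, hence $d^\perp\le c^\perp$ by (1). ∎

*Proof of Lemma 4.3.* We have $r\sqcap s\le r\sqcap\top=r$, and similarly $r\sqcap s\le s$. It therefore suffices to prove $r\le r\sqcap r$. Put
$$L=(\Delta\otimes1);(1\otimes r\otimes1);(1\otimes\nabla),\qquad\Phi(c)=(\Delta\otimes\Delta);(1\otimes c\otimes1);(\nabla\otimes\nabla).$$
Associativity, coassociativity and $\Delta;\nabla=1$ give $\Phi(L)=L$. The unit laws give
$$L;\top;L=(r\otimes1);\mathrm{cap};\mathrm{cup};(1\otimes r).$$
Using $(1\otimes\Delta);(\mathrm{cap}\otimes1)=\nabla$ and $(1\otimes\mathrm{cup});(\nabla\otimes1)=\Delta$, we obtain $\Phi(L;\top;L)=L;L$. So (Rect) gives $L\le L;L$. Hence
$$r=\iota_1;L;\pi_2\le\iota_1;L;L;\pi_2=r\sqcap r.\qquad∎$$

*Proof of Lemma 4.4.* By (P1), the orthogonality relation $u;v\in Z$ is symmetric. So the closed sets form complete lattices, on which $\perp$ is an order-reversing involution. They are down-sets because $Z$ is.

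Let $F(u)$ be either $a;u;b$ or $\mathrm{id}_k\otimes u\otimes\mathrm{id}_l$. By (P1) and (P2), for each $v$ there is $v'$ such that $F(u);v\in Z$ exactly when $u;v'\in Z$. If $v\in F(U)^\perp$, then $v'\in U^\perp$. Therefore
$$F(U^{\perp\perp})\subseteq F(U)^{\perp\perp}.$$
In each argument, $;$ and $\otimes$ are composites of such maps. So closures taken inside an elementwise expression do not change its final closure.

This proves the description of the values of white terms, the preservation of joins, and the claims about $j$. The monoidal laws and (Frob) are then inherited from $\mathbf W$. (Top) and (Rect) hold because closed sets are down-sets.

Finally, $j(\mathrm{id}_n)^\perp=Z_n$. For closed $U$ and $V$, we have $U;V^\perp\subseteq Z_n$ exactly when $U\subseteq V^{\perp\perp}=V$, which is (1). ∎

*Proof of Proposition 4.5.* Let $Z_n$ be the set of arrows below $\mathrm{id}_n^\bullet$. Then (P1) is (6).

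For (P2) it suffices, by iteration and reflection, to treat $k=1$ and $l=0$. The bending map $B(x)=(1\otimes x);(\mathrm{cap}\otimes\mathrm{id}_m)$ is an order isomorphism $\mathbf C[1+n,1+m]\to\mathbf C[2+n,m]$, with inverse given by $\mathrm{cup}$. It sends $1\otimes u$ to $(\mathrm{cap}\otimes\mathrm{id}_n);u$. Hence
$$1\otimes u\le v^\perp\iff(\mathrm{cap}\otimes\mathrm{id}_n);u\le B(v^\perp)\iff u;B(v^\perp)^\perp;(\mathrm{cap}\otimes\mathrm{id}_n)\le\mathrm{id}_n^\bullet.$$
This proves (P2).

By (6), $\{u\}^\perp$ is the down-set of $u^\perp$, and $j(u)$ is the down-set of $u$. So $j$ is an order embedding that preserves $\perp$. It carries (Irr) to $\widehat{\mathbf C}$, and Lemma 4.4 applies. ∎

## B Proofs of Section 5

*Proof of Proposition 5.5.* Using the symmetry, define $\Delta_n$ and $\nabla_n$ in the usual way. These give every object a special commutative Frobenius monoid, compatibly with $\otimes$.

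*The cartesian structure.* (Top) gives $\mathrm{id}_n\le\epsilon_n;\eta_n$, $\eta_n;\epsilon_n\le\mathrm{id}_0$ and $c;\epsilon_m\le\epsilon_n$. Replacing the middle wire of the Frobenius law by $\top$ gives $\nabla_n;\Delta_n\le\mathrm{id}_{2n}$.

The proof of Lemma 4.3 now applies to any $c\colon n\to m$, using the Frobenius monoids on $n$ and $m$. So $\sqcap$ is the meet in every homset, and
$$c;\Delta_m\le\Delta_n;(c\otimes c);\nabla_m;\Delta_m\le\Delta_n;(c\otimes c).$$
Thus the white structure is a cartesian bicategory.

Transporting it along $\perp$ gives the black symmetry and the black cocartesian structure, with the required linear adjunctions. Proposition 4.2 supplies the laws of closed linear bicategories. Only (LF) remains.

*The linear Frobenius laws.* Since $\sqcap$ preserves joins, each homset is a frame. Write $\neg$ for its pseudocomplement, and $\dagger$ for the converse of the cartesian bicategory.

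Let $p_i\colon n\to1$ be the $i$-th projection. It is left adjoint to $p_i^\dagger$, so (6) gives
$$x\le(p_i;p_i^\dagger)^\perp\iff p_i^\dagger;x;p_i\le{\neq}\iff x\le p_i;{\neq};p_i^\dagger.$$
The arrow $p_i;{\neq};p_i^\dagger=\top\otimes{\neq}\otimes\top$ is the complement of $p_i;p_i^\dagger=\top\otimes1\otimes\top$, because $\neq$ is the complement of $1$. The meet of the arrows $p_i;p_i^\dagger$ is $\mathrm{id}_n$. Since $\perp$ turns meets into joins, $\mathrm{id}_n^\perp=\neg\,\mathrm{id}_n$.

An arrow $z$ equals $\bot$ exactly when the scalar $\eta;z;\epsilon$ does, since $z\le\top;z;\top$. By the Frobenius laws, $(x;c)\sqcap\mathrm{id}$ and $x\sqcap c^\dagger$ give the same scalar. Therefore
$$x\le c^\perp\iff(x;c)\sqcap\mathrm{id}=\bot\iff x\sqcap c^\dagger=\bot.$$
So $c^\perp=\neg(c^\dagger)$. In particular, $\Delta_n^\bullet=\neg\Delta_n$ and $\nabla_n^\bullet=\neg\nabla_n$.

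The map $\beta(v)=(\mathrm{id}_n\otimes(\eta_n;\Delta_n));(v\otimes\mathrm{id}_n)$ is an order isomorphism from the arrows $2n\to n$ to the arrows $n\to2n$. It sends $\nabla_n$ to $\Delta_n$, and hence $\nabla_n^\bullet$ to $\Delta_n^\bullet$. For every $v$, the Frobenius laws give
$$(\beta(v)\otimes\mathrm{id}_n);(\mathrm{id}_n\otimes\nabla_n)=(\mathrm{id}_n\otimes\Delta_n);(v\otimes\mathrm{id}_n).\tag{8}$$
Taking $v=\nabla_n^\bullet$ gives the first law of (LF). The others follow by reflection and duality. ∎

## C Proof of Theorem 6.3

We first define a class of structures in which $F_3$ is empty. We then show that its planar members can always be extended as $F_1$ and $F_2$ require. Finally we apply Lemma 4.4.

### C.1 Good structures

A *sorted structure* is a finite structure for the symbols of (PH), partitioned into sets $A,B,C,Y_1,\dots,Y_{13}$. Writing $Y=\bigcup_iY_i$, we require
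$$e\subseteq B\times C,\qquad g_i\subseteq B\times Y_i,\qquad h\subseteq Y\times C,\qquad t\subseteq A\times A,$$
and that every $s_k$-edge starts in $A$. Two elements of different sets $Y_i$ *conflict* if they have a common neighbour in $B$ and a common neighbour in $C$.

A *colour* is one of the numbers $1,\dots,12$. A *labelling* for $a\in A$ assigns to each $y\in Y$ either a colour or a set of at most two colours, subject to two conditions.

- **(G1)** If $s_k(a,y)$, then $y$ has colour $k$.
- **(G2)** The labels of two conflicting elements are distinct colours, or a colour and a set containing it, or equal sets.

A sorted structure is *good* if every $a\in A$ has a labelling. Let $M$ be the disjoint union of one copy of each good structure.

Sorts and labellings pull back along homomorphisms into $M$; elements mapped to a different summand from $a$ receive the label $\varnothing$. So a finite structure maps to $M$ exactly when some sorting makes it good. In $M$, the relations $e$ and $t$ are nonempty, and $F_3$ is empty by (G1) and (G2).

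**Lemma C.1.** *Let a sorted structure have a planar underlying graph, and let $a\in A$. There is a set $S\subseteq Y$, containing all neighbours of $a$ in $Y$, such that:*

1. *each pair in $B\times C$ has at most two common neighbours in $S$;*
2. *each component of the conflict graph on $Y\setminus S$ has at most two conflict neighbours in $S$;*
3. *each nonempty $U\subseteq S$ has an element with at most nine conflict neighbours in $U$.*

*Proof.* Keep only the vertices in $\{a\}\cup B\cup C\cup Y$ and the edges between them that meet $Y$. Draw the resulting simple graph on the sphere.

Suppose that $(b,c)\in B\times C$ has at least three common neighbours. The paths through them divide the sphere into quadrilaterals, one of which contains $a$. Let $D_{bc}$ be the closed disc complementary to that quadrilateral. Its boundary passes through $b$, $c$ and two of the common neighbours, and the other common neighbours are interior.

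Let $S$ consist of the elements of $Y$ that are interior to none of these discs. It contains the neighbours of $a$ and satisfies (1).

For (2), let $D=D_{bc}$ be a disc that is maximal under inclusion. We claim that its two boundary elements of $Y$ lie in $S$. Suppose that one of them is interior to another disc $D'$. Then $b,c\in D'$. The boundary of $D'$ contains just one pair from $B\times C$, and that pair is not $(b,c)$. So $b$ or $c$ is interior to $D'$, and all four vertices of $\partial D$ lie in $D'$.

Each edge of $\partial D$ either has an endpoint interior to $D'$ or, since the graph is simple, is an edge of $\partial D'$. Thus $\partial D\subseteq D'$. The complement of $D'$ is connected, avoids $\partial D$ and contains $a$. Hence $D\subsetneq D'$, contradicting maximality.

Now let $y$ be interior to $D$, and let it conflict with $y'$ through $(b',c')$. Then $b',c'\in D$. If either is interior, then $y'\in D$. Otherwise $(b',c')=(b,c)$, and again $y'\in D$. Every element of $Y\setminus S$ is interior to a maximal disc. Its component therefore stays inside that disc, and can have conflict neighbours in $S$ only at the two boundary elements. This proves (2).

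For (3), the bipartite planar graph on $U\cup B\cup C$ has an acyclic orientation with out-degrees at most three. Each conflict within $U$ lies on a 4-cycle $y\,b\,y'\,c$. Some vertex of this cycle has both of its cycle edges outgoing. There are two cases.

- *The vertex is in $U$.* Its out-neighbours contain at most two pairs from $B\times C$. By (1), each pair determines the other element of the conflict. This accounts for at most $2|U|$ conflicts.
- *The vertex is in $B\cup C$.* Keep only the outgoing edges of the vertices in $B\cup C$, and replace each such vertex by a clique on its at most three out-neighbours. The resulting graph on $U$ is planar and contains all conflicts of this kind. So there are fewer than $3|U|$ of them.

There are fewer than $5|U|$ conflicts in total, which proves (3). ∎

**Lemma C.2.** *Let $G$ be a good structure with a planar underlying graph.*

1. *If $e(b,c)$ holds, then for any $i$, adding a new $y\in Y_i$ with $g_i(b,y)$ and $h(y,c)$ leaves $G$ good.*
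2. *If $a\in A$ and the graph remains planar after adding an edge $av$, then for some $k$, adding $s_k(a,v)$ leaves $G$ good.*

*Proof.* In both cases the extended graph is planar, and conflicts between old elements are unchanged. Fix an element $a\in A$ and an old labelling for it. Take $S$ from Lemma C.1, applied to the extended graph.

Let $S_0$ consist of the elements of $S$ whose old label is a colour, and keep those colours. Every other element of $S$ sees at most two colours among its conflict neighbours in $S_0$. For old elements this follows from (G2). For the new element in (1), it follows from Lemma C.1(1).

By Lemma C.1(3), we can order $S\setminus S_0$ so that each element has at most nine earlier conflict neighbours. Since $9+2<12$, we can colour these elements greedily, giving conflicting elements of $S$ distinct colours. Label each component of the conflict graph on $Y\setminus S$ by the set of colours of its conflict neighbours in $S$. By Lemma C.1(2), this set has at most two elements.

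Condition (G2) holds by construction. Condition (G1) holds for the old edges, because their targets in $Y$ lie in $S_0$.

For (1), do this for every $a\in A$. For (2), do it for the given $a$. If $v\in Y$, then $v\in S$, and we take $k$ to be its colour. If $v\notin Y$, any $k$ will do. ∎

### C.2 The countermodel

Let $\mathbf W$ be the white category of relations on $M$ denoted by white planar terms. Let $Z_n$ consist of its irreflexive relations on $M^n$. Condition (P1) is immediate. For (P2), obtain $v'$ by closing the top $k$ and bottom $l$ wires of $v$ with cups and caps, which requires no crossing.

A relation lies in the least closed set exactly when it is empty, as one sees by testing it against $\top$. (Irr) holds because an irreflexive relation is disjoint from the identity. So $\widehat{\mathbf W}$ is a planar bicategory.

*It satisfies all instances of white laws.* Let $l\le r$ be a white law. The homomorphism of canonical structures assigns to each symbol occurrence in $r$ an occurrence of the same symbol in $l$. Any choice of relations for the occurrences in $l$ thus induces a choice for $r$, under which $l\subseteq r$. By Lemma 4.4, the law holds for arbitrary closed sets.

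*It satisfies the planar instances of the axioms of NPR.* The white axioms were just treated, and the black ones follow by duality. The linear ones hold by Proposition 4.2.

The laws (LF) are planar only at the objects $0$ and $1$, and are trivial at $0$. At the object $1$, the closed sets $\nabla^\bullet$ and $\Delta^\bullet$ consist of the relations that contain no constant triple. The bending map $\beta$ is a bijection between these two sets. So (8), applied to their elements, gives the first law of (LF). Reflection and duality give the others.

*It refutes (PH).* Interpret each symbol by $j$ of its relation in $M$. We claim that
$$j(e)\le j(g_i;h),\qquad j(t;\top)\le\bigvee_kj(s_k).\tag{9}$$
Let $w\colon1\to1$ be a white planar term. The graph of its canonical structure stays planar when an edge is added from the output element to the input element.

Suppose that $e;w$ has a loop in $M$. Then the canonical structure of $w$, with that added edge labelled $e$, is good. By Lemma C.2(1), it remains good after adding a parallel path labelled $g_i,h$. So $g_i;h;w$ has a loop in $M$.

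Suppose that $t;\top;w$ has a loop in $M$. Then the canonical structure of $w$, with a pendant $t$-edge at its output, is good, and the output lies in $A$. By Lemma C.2(2), some $s_k;w$ has a loop in $M$.

The contrapositives of these two statements give (9).

If $U\le V$ in $\widehat{\mathbf W}[1,1]$, then $U\sqcap\overline V=\bot$. Indeed, $U\sqcap\overline V$ is generated by the relations $u\cap v^\dagger$ with $u\in U$ and $v\in V^\perp$, and these are empty. Moreover, the encoded union is the join, by Lemma 4.3 and duality.

So (9) shows that $F_1$ and $F_2$ have value $\bot$. The same holds for $F_3$, since its summands are white terms that are empty in $M$. The right side of (PH) therefore has value $\bot$. The left side is $j$ of a nonempty relation, so (PH) fails. ∎

## D Proof of Theorem 7.1

Let $U,V\colon3\to0$ be the two symbols, and let $k\ge1$ bound the number of symbol occurrences in a law of $\mathcal A$.

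For $n$ divisible by three, let $P_n$ have two apexes $a,b$ and a rim $\mathbb Z/n$, with the tuples
$$U(a,i,i+1),\qquad V(b,i+1,i)\qquad(i\in\mathbb Z/n).$$
These are the coherently oriented faces of a bipyramid. Place a box in each face and a tree of wires at each vertex. This exhibits $P_n$ as the canonical structure of a white planar term $c_n\colon0\to0$.

Choose a prime $p>\max(3,2k)$. Reduction modulo three is a homomorphism $P_{3p}\to P_3$, so $c_3\le c_{3p}$ is valid.

Suppose that it is derivable. Write the derivation as a sequence of single applications of laws in context. Each step gives a homomorphism from the later canonical structure to the earlier one. It is the identity on the context, and it sends each substituted copy on the right of the law to a copy on the left. On symbol occurrences it is therefore at most $k$-to-one. Consider the successive images of $P_{3p}$, ending in $P_3$.

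Each image maps to $P_3$. So its apexes are distinct and lie outside its rim, and its directed rim has no loops or 2-cycles. Its incidence graph is planar. Replacing each ternary box by a triangle preserves planarity.

A rim element with three rim neighbours would now form a $K_{3,3}$ together with the two apexes. Thus each rim element has exactly one predecessor and one successor, and the rim is a directed cycle. Its length is divisible by three and divides $3p$, so it is $3$ or $3p$.

An image with rim length $3p$ has $6p$ occurrences. An image with rim length $3$ has at most twelve, because its occurrences lie on six triples, and three occurrences on one triple would form a $K_{3,3}$.

At some step the rim length drops from $3p$ to $3$. That step gives $6p\le12k$, contradicting the choice of $p$. ∎
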